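\documentclass[11pt,leqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf Character sums over translates of a small set,\\ and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\B$ be any set of at least $X^\varepsilon$ integers in $[1,X]$. We show that, on average over primes $p\le X$, a non-principal character modulo $p$ can be nearly constant on only $(\log X)^{O(1/\varepsilon)}$ translates of $\B$, whatever the choice of the character. Weil's bound would give about $\sqrt p$. The proof combines friable integers with the recently established zero-free half-plane for Dirichlet $L$-functions. For almost all primes, we deduce: (i) a non-trivial bound for double character sums over $\A\times\B$, uniformly for all sets $\A$ of polylogarithmic size; (ii) a non-trivial bound for every non-principal character on every interval of length $p^{o(1)}$, which solves a problem of Konyagin and Shparlinski in a strong form; and (iii) equidistribution of products of polylogarithmically many integers from arbitrary intervals of length $p^\varepsilon$.
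\end{abstract}

\section{Introduction and statements of results}

\subsection{Translates of a prescribed set}

Let $\B$ be a set of $H$ integers, let $(c_b)_{b\in\B}$ be complex numbers of modulus at most $1$, and let $\chi$ be a non-principal Dirichlet character modulo a prime $p$. Put
$$S_\B(t;\chi):=\sum_{b\in\B}c_b\chi(t+b)\qquad(t\in\Z/p\Z).$$
Many estimates for character sums come down to counting the shifts $t$ for which this sum is large. If $H\ge p^\varepsilon$ and the elements of $\B$ are distinct modulo $p$, then Weil's bound, applied to a high moment, shows that $|S_\B(t;\chi)|\ge\frac12H$ for only $O_\varepsilon(\sqrt p)$ shifts. This square root is responsible for the exponent $\frac14$ in Burgess' theorem and for the exponent $\frac12$ in the classical estimates for double sums. It has long been an obstacle even if one counts only those $t$ for which $\chi$ is constant on $t+\B$.

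Our main theorem replaces $\sqrt p$, on average over $p$, by a power of the logarithm, for those shifts at which the sum is close to its trivial bound. We write $\chi_0$ for the principal character and $\log_2$ for $\log\log$, and we fix $C:=10^6$. No attempt has been made to optimize numerical constants.

\begin{theorem}\label{main}
Let $X$ be a sufficiently large integer, let $\B\subset[1,X]$ be a set of $H\ge2$ integers, and let $|c_b|\le1$ $(b\in\B)$. Assume that
\begin{equation}\label{defD}
D:=(\log X)^{C\log X/\log H}\le H.
\end{equation}
For each odd prime $p$, define
$$R_p:=\max_{\chi\ne\chi_0\,(\mathrm{mod}\,p)}\Big|\Big\{t\in\Z/p\Z:\ |S_\B(t;\chi)|\ge\Big(1-\frac1D\Big)H\Big\}\Big|.$$
Then
$$\sum_{2<p\le X}\frac{R_p}{p}\le D.$$
\end{theorem}

Condition \eqref{defD} means that $H\ge\exp\sqrt{C\log X\log_2X}$. If $H\ge X^\varepsilon$, then $D\le(\log X)^{C/\varepsilon}$. No structure is required of $\B$, and the characters may have any order.

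The only deep result used in the proof is the quasi-Riemann hypothesis, recently obtained in the preprints \cite{QRH1,QRH2}. All our theorems depend on it. The exponent in \cite{QRH1} is $\frac78$, but the following form, which is \cite[Theorem 1.1]{QRH2}, is enough here.

\begin{thmA}
No Dirichlet $L$-function has a zero in the half-plane $\operatorname{Re}s>\frac{11}{12}$.
\end{thmA}

Theorem A gives information on the values of characters at small integers. It says nothing directly about a sparse set in an unknown position. We pass from one to the other as follows.

If Theorem \ref{main} fails, then a random set of integers $m+a\B$ is proportional to an exceptional translate of $\B$ modulo many primes at once. We can arrange that it also contains many numbers $\ell s$, where $\ell$ is a prime close to $\sqrt H$ and $s$ has only very small prime factors. The characters at our disposal outnumber these small primes, so many products of them nearly agree at every $s$. Such products must then be correlated on the primes $\ell$, which Theorem~A forbids.

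The use of friable integers in problems concerning almost all primes goes back to Linnik \cite{Linnik}. Reading off the value at $\ell$ from a relation $\ell s$ over a small factor base is the idea of index calculus, see for instance \cite{Pom}. Multiplicative dependence among integers of a short interval was studied by Granville and Selfridge \cite{GS}.

\subsection{Double character sums}

The Paley graph conjecture, see \cite{CG}, predicts a power saving in $\sum_{a\in\A}\sum_{b\in\B}\chi(a+b)$ as soon as both sets have more than $p^\varepsilon$ elements. Karatsuba proved this when one of them has more than $p^{1/2+\varepsilon}$ elements, and raised the problem of treating smaller sets \cite{Kar}. Chang \cite{Chang} went below the square root under a small doubling hypothesis. For results on arbitrary sets obtained by Stepanov's method, which hold for each individual prime, we refer to Hanson and Petridis \cite{HP} and to the recent preprint \cite{Break}, in which the square-root barrier is passed.

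For almost all primes, and with one of the two sets prescribed, we obtain a non-trivial bound in the whole range of the conjecture. The other set may depend on $p$ and on $\chi$, and it need only have polylogarithmic size.

\begin{theorem}\label{paley}
Let $\varepsilon\in\,]0,1]$, let $X\ge X_0(\varepsilon)$ be an integer, and put $D_\varepsilon:=(\log X)^{C/\varepsilon}$. Let $\B\subset[1,X]$ be a set of at least $X^\varepsilon$ integers, let $|c_b|\le1$ $(b\in\B)$, and let $L\ge1$. For all but at most $2XD_\varepsilon/L$ primes $p\le X$, the inequality
\begin{equation}\label{double}
\sum_{a\in\A}\Big|\sum_{b\in\B}c_b\chi(a+b)\Big|\le\Big(1-\frac1{2D_\varepsilon}\Big)|\A||\B|
\end{equation}
holds for every $\chi\ne\chi_0$ modulo $p$ and every $\A\subset\Z/p\Z$ with $|\A|\ge L$.
\end{theorem}

With $L=D_\varepsilon^2$, the number of exceptional primes is $o(\pi(X))$. For the remaining primes, no coset of a proper subgroup of $(\Z/p\Z)^*$ contains $D_\varepsilon^2$ translates of $\B$. We know of no result in the literature for sets of these sizes.

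\begin{remark}
Suppose that $0\notin\A$ and $p\nmid M$. Since $\chi(ab+M)=\chi(a)\chi(b+M/a)$, the bound \eqref{double} also holds, for the same primes, with $\chi(ab+M)$ in place of $\chi(a+b)$.
\end{remark}

\subsection{Intervals below Burgess' range}

For integers $M$ and $N\ge1$, write
$$S(M,N;\chi):=\sum_{M<n\le M+N}\chi(n).$$
Burgess' inequality \cite{Bur1} is non-trivial for $N>p^{1/4+\varepsilon}$, and he also showed that a non-principal character is never constant on an interval longer than a constant multiple of $p^{1/4}\log p$ \cite{Bur2}. The logarithmic factor in his inequality has been reduced by Kerr, Shparlinski and Yau \cite{KSY}, and then by La Bret\`eche, Munsch and Tenenbaum \cite{BMT} through their work on small G\'al sums, which is the starting point of the present paper. See also Kerr, Punch and Trudgian \cite{KPT}. The exponent $\frac14$ is unaffected by these refinements.

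When $M=0$, Theorem A yields cancellation for all $N>p^\varepsilon$. When the interval is given in advance, results for the Legendre symbol and almost all primes are due to Konyagin and Shparlinski \cite{KS} and to Munsch, Shparlinski, Sun and Xiao \cite{MSSX}. Uniformity in $M$ is a different matter. Problem 1 of \cite{KS} asks for a proof, under the generalized Riemann hypothesis, that for some $\gamma<\frac14$ and almost all $p$ every interval of length $p^\gamma$ contains a quadratic non-residue. We obtain considerably more.

\begin{theorem}\label{intervals}
{\rm(i)} Let $0<\delta<\varepsilon\le\frac12$ and $\kappa:=1+2C/\delta$. For all but $O_{\varepsilon,\delta}(X^{1-2\varepsilon+\delta})$ primes $p\le X$, we have
\begin{equation}\label{gap}
|S(M,N;\chi)|\le N\Big(1-\frac1{(\log p)^{\kappa}}\Big)\qquad(\chi\ne\chi_0,\ M\in\Z,\ N\ge p^\varepsilon).
\end{equation}

{\rm(ii)} For all but $O\big(X\mathrm e^{-\sqrt{\log X}}\big)$ primes $p\le X$, we have
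$$|S(M,N;\chi)|\le N-\sqrt N\qquad\Big(\chi\ne\chi_0,\ M\in\Z,\ N\ge\mathrm e^{3\sqrt{C\log p\log_2p}}\Big).$$
\end{theorem}

Thus, for almost all $p$ and simultaneously for all divisors $d>1$ of $p-1$, the gaps between consecutive $d$-th power non-residues are $p^{o(1)}$. Moreover, every interval of the length indicated in (ii) generates $(\Z/p\Z)^*$.

\subsection{Products of integers from short intervals}

By Burgess' inequality, products of sufficiently many integers from intervals of length $p^{1/4+\varepsilon}$ are equidistributed modulo $p$. For shorter intervals in arbitrary position, lower bounds for the size of product sets have been given, for all primes and for almost all primes, by Bourgain, Garaev, Konyagin and Shparlinski \cite{BGKS}. Since \eqref{gap} is uniform in the order of $\chi$, it gives equidistribution for intervals of any polynomial length.

\begin{theorem}\label{products}
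Let $p$ be a prime for which \eqref{gap} holds, and let $k\ge3(\log p)^{\kappa+1}$ be an integer. Let $I_1,\dots,I_k$ be intervals of integers contained in $[1,p-1]$, each having at least $p^\varepsilon$ elements. If $p\nmid a$, the number of solutions of
$$n_1\cdots n_k\equiv a\ (\mathrm{mod}\ p),\qquad n_j\in I_j\quad(1\le j\le k),$$
equals
$$\frac{|I_1|\cdots|I_k|}{p-1}\Big\{1+O\Big(\frac1{p^2}\Big)\Big\}.$$
\end{theorem}

\section{Proof of Theorem \ref{main}}

\subsection{Two lemmas on primes and friable integers}

The letter $\ell$ always denotes a prime. Theorem A is used only through the following standard consequence.

\begin{lemma}\label{primes}
Let $\psi$ be a non-principal character modulo $q$. If $y$ exceeds a suitable absolute constant and $y\ge(\log q)^{100}$, then
$$\Big|\sum_{y<\ell\le2y}\psi(\ell)\Big|\le y^{-1/20}\big\{\pi(2y)-\pi(y)\big\}.$$
\end{lemma}

\begin{proof}
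Let $\psi^*$ be the primitive character inducing $\psi$. By Theorem A and the functional equation, the non-trivial zeros of $L(s,\psi^*)$ have real part in $[\frac1{12},\frac{11}{12}]$. There are $O(\log q(|\tau|+2))$ of them with ordinate in $[\tau,\tau+1]$. The explicit formula \cite[\S19]{Dav}, truncated at height $v$, therefore gives
$$\sum_{n\le v}\Lambda(n)\psi(n)\ll v^{11/12}(\log qv)^2\qquad(v\ge2),$$
the passage from $\psi^*$ to $\psi$ costing $O((\log qv)^2)$. After removing prime powers and summing by parts, we see that the sum in the statement is $\ll y^{11/12+1/50}$. As $\frac{11}{12}+\frac1{50}<\frac{19}{20}$, this is sufficient.
\end{proof}

Let $\Psi(V,z)$ be the number of positive integers up to $V$ that are $z$-friable, that is, free of prime factors exceeding $z$.

\begin{lemma}\label{friable}
For $V\ge z\ge17$, we have $\Psi(V,z)\ge(V/z)(\log V)^{-\log V/\log z}$.
\end{lemma}

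\begin{proof}
Put $w:=\lfloor\log V/\log z\rfloor$ and count products of $w$ primes up to $z$. Since $\pi(z)\ge z/\log z$, we get
$$\Psi(V,z)\ge\frac{\pi(z)^w}{w!}\ge\Big(\frac z{w\log z}\Big)^w\ge\frac{V}{z(\log V)^w}.\qedhere$$
\end{proof}

\subsection{A lift common to many primes}

Define
$$h:=H^{1/1000},\qquad z:=D^{1/1000}=(\log X)^{1000\log X/\log H},\qquad J:=\lfloor z^2\rfloor.$$
Since $D\le H\le X$, we have
\begin{equation}\label{sizes}
(\log X)^{1000}\le z\le h.
\end{equation}
In this section, implied constants are absolute and $o(1)$ refers to $X\to\infty$, uniformly in all other data.

We argue by contradiction and assume that $\sum R_p/p>D$. Select $y\in\{\sqrt H,2\sqrt H\}$ in such a way that the primes of
$$\cL:=\{\ell:y<\ell\le2y\}$$
contribute at most half of this sum. Each term is at most $1$, so the primes up to $z$ contribute at most $z$. As $\frac12D-z>3J$, there is a set $\cP$ of primes in $]z,X]$, disjoint from $\cL$, such that
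$$3J\le\lambda:=\sum_{p\in\cP}\frac{R_p}p\le3J+1.$$

For $p\in\cP$, let $\chi_p$ be a character realizing the maximum in the definition of $R_p$, and let $\T_p$ be the corresponding set of $R_p$ shifts. For $t\in\T_p$ and $b\in\B$, put
$$\zeta_{p,t}:=\frac{S_\B(t;\chi_p)}{|S_\B(t;\chi_p)|},\qquad e_p(t,b):=\big|c_b\chi_p(t+b)-\zeta_{p,t}\big|.$$
Expanding the square gives $\sum_be_p(t,b)^2\le2H-2|S_\B(t;\chi_p)|\le2H/D$. Hence
\begin{equation}\label{error}
\frac1H\sum_{b\in\B}e_p(t,b)\le\sqrt{2/D}\qquad(p\in\cP,\ t\in\T_p).
\end{equation}

Let $\K$ be the set of all products $k=\ell s$, where $\ell\in\cL$ and $s$ is a $z$-friable integer not exceeding $V:=X^6/(2y)$. This representation is unique, because $y>z$. The elements of $\K$ lie in $[1,X^6]$ and have no prime factor in $\cP$. From
$$(\log V)^{\log V/\log z}\le(\log X)^{12\log X/\log z}=h^{12},$$
Lemma \ref{friable} and \eqref{sizes}, we infer that
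\begin{equation}\label{dense}
|\K|\ge\frac{y}{2\log X}\cdot\frac{V}{zh^{12}}\ge\frac{X^6}{h^{14}}.
\end{equation}

Equip the set
$$\Omega:=\K\times\B\times\{1,\dots,X^5\}$$
with the uniform probability. To $\omega=(k,b,a)\in\Omega$ we attach the pair $(m,a)$, where $m:=k-ab$. The set of points $\omega$ attached to a given pair will be called a \emph{fibre}. Within a fibre, $\omega$ is determined by $b$.

We say that $p\in\cP$ is \emph{active} for $(m,a)$ if $p\nmid a$ and the residue class $t_p:=m/a\ (\mathrm{mod}\ p)$ belongs to $\T_p$. Put
$$e(\omega):=\sum_{p\text{ active}}e_p(t_p,b).$$
Finally, we call $\omega=(\ell s,b,a)$ \emph{regular} if
\begin{equation}\label{regular}
e(\omega)\le\tfrac14,\qquad\ell\nmid a,\qquad\big|\{b'\in\B:b'\equiv b\ (\mathrm{mod}\ \ell)\}\big|\le\frac{hH}{|\cL|}.
\end{equation}

\begin{lemma}\label{lift}
There exist a pair $(m,a)$ with at least $J$ active primes and a set $\cL^*\subset\cL$, with $|\cL^*|\ge\frac12h^{-16}|\cL|$, such that the fibre of $(m,a)$ contains a regular point $(\ell s,b,a)$ for each $\ell\in\cL^*$.
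\end{lemma}

\begin{proof}
We first count active primes. Fix $k$ and $b$, and let $p\in\cP$. As $p\nmid k$, the conditions $p\nmid a$ and $m/a\equiv t\ (\mathrm{mod}\ p)$ are together equivalent to
\begin{equation}\label{class}
a(t+b)\equiv k\ (\mathrm{mod}\ p).
\end{equation}
This has no solution $a$ if $t\equiv-b$, and it defines exactly one class modulo $p$ otherwise. Distinct values of $t$ give distinct classes. Hence $p$ is active precisely when $a$ belongs to one of $r_p$ classes, where $R_p-1\le r_p\le R_p$. We have
$$\lambda':=\sum_{p\in\cP}\frac{r_p}p\ge\lambda-\log X\ge2J.$$

Since $a$ is uniformly distributed on $\{1,\dots,X^5\}$, the prime $p$ is active with probability $r_p/p+O(X^{-4})$. By the Chinese remainder theorem, two distinct primes $p,p'$ are both active with probability $r_pr_{p'}/(pp')+O(X^{-3})$. The number $\nu$ of active primes therefore satisfies, for fixed $k$ and $b$,
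$$\E(\nu-\lambda')^2\le\lambda'+O(1/X).$$
By Chebyshev's inequality, the event $\nu<J$ has probability $\ll1/J=o(1)$. This is uniform in $k$ and $b$, and so it also holds on $\Omega$.

Next, we check that $\omega$ is regular with probability $1-o(1)$. For given $k,b,p,t$, condition \eqref{class} holds with probability at most $2/p$. Thus \eqref{error} yields
$$\E\,e(\omega)\le\sum_{p\in\cP}\frac2p\sum_{t\in\T_p}\frac1H\sum_{b\in\B}e_p(t,b)\le2\lambda\sqrt{2/D}=o(1).$$
This settles the first condition in \eqref{regular}. The variables $\ell,b,a$ are independent and uniformly distributed, so the second condition fails with probability at most $1/y$. As for the third, a non-zero difference $b'-b$ has at most $\log X$ prime factors in $\cL$. The expectation of the cardinality in \eqref{regular} is therefore at most
$$1+\frac{H\log X}{|\cL|}\le\frac{2H\log X}{|\cL|},$$
and the condition fails with probability at most $2(\log X)/h=o(1)$.

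It follows that the fibres in which more than half of the points are irregular have total probability $o(1)$.

Lastly, since $|m|<X^6$, there are at most $2X^{11}$ fibres. By \eqref{dense}, those with fewer than $Hh^{-15}$ points have total probability at most
$$\frac{2X^{11}Hh^{-15}}{|\K|HX^5}\le\frac2h=o(1).$$

Consequently, some fibre has at least $J$ active primes and at least $\frac12Hh^{-15}$ regular points. Suppose that two of its regular points $(\ell s,b,a)$ and $(\ell s',b',a)$ involve the same prime $\ell$. Then $\ell\mid a(b-b')$, whence $b\equiv b'\ (\mathrm{mod}\ \ell)$. By \eqref{regular}, each prime $\ell$ thus occurs in at most $hH/|\cL|$ regular points of the fibre. The lower bound for $|\cL^*|$ follows.
\end{proof}

\subsection{Completion of the proof}

Fix $(m,a)$ and $\cL^*$ as in Lemma \ref{lift}, and let $\cP^*$ be a set of exactly $J$ active primes. For $U\subset\cP^*$, put
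$$\psi_U:=\prod_{p\in U}\chi_p.$$
This function is completely multiplicative. It has modulus $1$ at $a$, on $\cL$, and at all primes up to $z$.

Divide the unit circle into $\lceil300\log X\rceil$ equal arcs, so that each has length at most $1/(40\log X)$. We classify the sets $U$ according to their cardinality and to the arcs containing the values of $\psi_U$ at the primes up to $z$. By \eqref{sizes}, some class $\U$ has cardinality
$$G\ge\frac{2^J}{(J+1)\lceil300\log X\rceil^{z}}\ge X.$$
Let $j$ be the common cardinality of the members of $\U$, and fix $U_0\in\U$. An integer up to $X^6$ has at most $9\log X$ prime factors, counted with multiplicity. Hence, for every $z$-friable $s\le X^6$,
\begin{equation}\label{agree}
|\psi_U(s)-\psi_{U_0}(s)|\le\tfrac14\qquad(U\in\U).
\end{equation}

Define numbers $\gamma_U$ of modulus $1$ by
$$\overline{\gamma_U}:=\psi_U(a)\prod_{p\in U}\zeta_{p,t_p},$$
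and put
$$F(\ell):=\sum_{U\in\U}\gamma_U\psi_U(\ell)\qquad(\ell\in\cL).$$

Let $\ell\in\cL^*$, and let $\omega=(\ell s,b,a)$ be a regular point of our fibre. Since $\ell s=m+ab$, we have $\chi_p(t_p+b)=\chi_p(\ell s)\overline{\chi_p(a)}$ for $p\in\cP^*$. Two products of numbers from the closed unit disc differ by at most the sum of the distances between corresponding factors. Therefore
$$\big|\gamma_Uc_b^{\,j}\psi_U(\ell s)-1\big|\le\sum_{p\in U}e_p(t_p,b)\le e(\omega)\le\tfrac14\qquad(U\in\U).$$
In view of \eqref{agree}, this implies
$$\big|c_b^{\,j}\psi_{U_0}(s)\,\gamma_U\psi_U(\ell)-1\big|\le\tfrac12\qquad(U\in\U).$$
The factor $c_b^{\,j}\psi_{U_0}(s)$ does not depend on $U$ and has modulus at most $1$. Summing over $U$, we obtain $|F(\ell)|\ge\frac12G$, and so
\begin{equation}\label{lower}
\sum_{\ell\in\cL}|F(\ell)|^2\ge\tfrac18G^2h^{-16}|\cL|.
\end{equation}

We now bound the same sum from above. If $U\ne U'$, then $\psi_U\overline{\psi_{U'}}$ coincides on $\cL$ with a character modulo $q$, where $q$ is the product of the primes in the symmetric difference of $U$ and $U'$. This character is non-principal, being a product of non-principal characters to distinct prime moduli. Moreover $\log q\le J\log X\le z^3$, so that
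$$(\log q)^{100}\le h^{300}\le y.$$
Since $y^{-1/20}\le h^{-25}$, expanding the square and applying Lemma \ref{primes} gives
\begin{equation}\label{upper}
\sum_{\ell\in\cL}|F(\ell)|^2\le G|\cL|+G^2h^{-25}|\cL|.
\end{equation}
As $G\ge X\ge h^{1000}$, inequalities \eqref{lower} and \eqref{upper} imply $h^9\le16$. This contradicts \eqref{sizes}, and Theorem \ref{main} is proved.

\section{Proof of Theorem \ref{paley}}

With $H=|\B|\ge X^\varepsilon$, we have $D\le D_\varepsilon\le H$ for large $X$, so that Theorem \ref{main} applies. It shows that at most $2XD/L$ primes $p\le X$ satisfy $R_p>\frac12L$.

Let $p$ be any other odd prime up to $X$, let $\chi\ne\chi_0$, and let $|\A|\ge L$. At least half of the elements $a\in\A$ then satisfy $|S_\B(a;\chi)|<(1-1/D)H$. Using the trivial bound $H$ for the remaining ones, we obtain \eqref{double}.

\section{Character sums over arbitrary intervals}

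\subsection{A preliminary result}

We apply Theorem \ref{main} with $\B=\{1,\dots,H\}$ and $c_b=1$. Burgess' shifting argument, in the form used in \cite{BMT,KSY}, turns one long exceptional interval into many short ones.

\begin{lemma}\label{shift}
Let $X$, $H$, $L$ be integers, with $X$ sufficiently large, such that \eqref{defD} holds and $2H\le L\le\sqrt X$. For all but $O(XDH(\log X)/L^2)$ primes $p\in\,]X/2,X]$, we have
$$|S(M,N;\chi)|\le\Big(1-\frac1{12D}\Big)N\qquad(\chi\ne\chi_0,\ M\in\Z,\ N\ge L).$$
\end{lemma}

\begin{proof}
Suppose that the inequality fails for some $p,\chi,M,N$. For a suitable $\zeta$ of modulus $1$, the non-negative function $g(n):=1-\operatorname{Re}\{\zeta\chi(n)\}$ then has sum less than $N/(12D)$ over $]M,M+N]$. This interval contains at least $N/(2L)$ disjoint intervals of length $L$. One of them, say $]M',M'+L]$, therefore satisfies
$$\sum_{M'<n\le M'+L}g(n)\le\frac L{6D}.$$

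Put $A:=\lfloor L/(2H)\rfloor$ and $L':=\lfloor L/2\rfloor\ge L/3$. Consider the $AL'$ pairs $(n,a)$ with $M'<n\le M'+L'$ and $1\le a\le A$. We have $n+ab\in\,]M',M'+L]$ for $1\le b\le H$, whence
$$\sum_{n,a}\,\sum_{1\le b\le H}g(n+ab)\le\frac{AHL}{6D}\le\frac{AL'H}{2D}.$$
So the inner sum is at most $H/D$ for at least half of the pairs. For each such pair, the shift $t\equiv n/a\ (\mathrm{mod}\ p)$ satisfies
$$|S_\B(t;\chi)|=\Big|\sum_{1\le b\le H}\chi(n+ab)\Big|\ge\Big(1-\frac1D\Big)H.$$

It remains to see that many of these shifts are distinct. Let $E$ denote the number of solutions of $a'n\equiv an'\ (\mathrm{mod}\ p)$, with $(n,a)$ and $(n',a')$ in the above ranges. For fixed $a$ and $a'$, the integer $a'n-an'$ varies in an interval of length at most $AL<p$, which contains at most one multiple of $p$. The resulting linear equation has at most $1+L\gcd(a,a')/\max(a,a')$ solutions $(n,n')$. Writing $\tau$ for the divisor function, we get
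$$E\le A^2+2L\sum_{a\le A}\tau(a)\ll AL\log X.$$
The Cauchy--Schwarz inequality now gives
$$R_p\ge\frac{(AL'/2)^2}E\gg\frac{L^2}{H\log X}.$$
Since $\sum_{2<p\le X}R_p\le XD$ by Theorem \ref{main}, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{intervals}}

It is enough to treat the primes in $]X/2,X]$ when $X$ is a large power of $2$, and then to sum the resulting bounds.

For (i), take $H:=\lceil X^{\delta/2}\rceil$ and $L:=\lfloor(X/2)^\varepsilon\rfloor$. Then $D\le(\log X)^{2C/\delta}$, and the hypotheses of Lemma \ref{shift} hold for large $X$. We have $L\le p^\varepsilon$ and $12D\le(\log p)^\kappa$, while the number of exceptional primes is $\ll_{\varepsilon,\delta}X^{1-2\varepsilon+\delta}$.

For (ii), take $H:=\big\lceil\exp\sqrt{C\log X\log_2X}\,\big\rceil$ and $L:=144H^2$. Then $D\le H$ and, for large $X$,
$$2H\le L\le\min\Big(\sqrt X,\ \mathrm e^{3\sqrt{C\log p\log_2p}}\Big).$$
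If $N\ge L$, then $N/(12D)\ge N/\sqrt L\ge\sqrt N$. The number of exceptional primes is $\ll X(\log X)/H^2$, which is acceptable.

\section{Proof of Theorem \ref{products}}

By orthogonality, the number of solutions is
$$\frac1{p-1}\sum_{\chi\,(\mathrm{mod}\,p)}\overline{\chi(a)}\prod_{1\le j\le k}\,\sum_{n\in I_j}\chi(n).$$
The principal character furnishes the main term. By \eqref{gap}, the ratio of the remaining contribution to this main term is, in absolute value, at most
$$p\big\{1-(\log p)^{-\kappa}\big\}^k\le p\,\mathrm e^{-3\log p}=p^{-2}.$$

\section{Concluding remarks}

Our results fall short of the standard conjectures in three respects.

First, the bounds \eqref{double} and \eqref{gap} improve on the trivial ones only by a factor $1-(\log X)^{-O(1)}$, where $X$ is the size of the primes considered. In particular, we do not prove that $S(M,N;\chi)=o(N)$ below Burgess' range. The reason is that the pigeonhole argument of Section 2.3 multiplies up to $J$ characters, and their errors add up. Theorem \ref{products} is an example of a problem for which so small a saving is sufficient.

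Second, the method cannot treat an individual prime, because it needs many independent characters which are nearly constant on the same set of integers.

Third, and for the same reason, the set $\B$ in Theorem \ref{paley} must be prescribed independently of $p$. That theorem therefore gives no bound for the clique number of the Paley graph.

\end{document}
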